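# The converse of Waldhausen's conjecture for Seifert fibered spaces and for open books with large twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which closed orientable Seifert fibered spaces have infinitely many non-isotopic Heegaard splittings of a given genus. This removes the hypothesis "totally orientable" from the theorem of Bachman and Derby-Talbot. We also prove a criterion valid in arbitrary closed orientable 3-manifolds. The splitting of an open book with connected binding and fractional Dehn twist coefficient $|c|>2$ has infinitely many non-isotopic homeomorphic images if and only if the manifold contains a non-separating torus.

## 1. Introduction

All 3-manifolds are compact and orientable, and Heegaard splittings are counted up to isotopy.

Li [Li] proved that a closed irreducible atoroidal 3-manifold has finitely many splittings of each genus. Which manifolds have infinitely many is Question 1.1 of [Go]. To my knowledge, the best previous results are these.

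- Bachman and Derby-Talbot [BD], with an appendix by Weidmann, treat closed Seifert spaces with **orientable base**. Such a space has infinitely many splittings of some genus if and only if it has an irreducible horizontal splitting, its base has positive genus, and it is not a circle bundle.
- Again for orientable base, Sedgwick [Se] determined which horizontal splittings are irreducible. Johnson [J1] parametrized the infinite families by $\mathbb Z^{2g}$, where $g$ is the genus of the base.
- For non-orientable base, a preprint of Penzavalle [Pe] extends the vertical/horizontal dichotomy of Moriah and Schultens [MS]. That dichotomy does not decide finiteness.
- Beyond Seifert spaces there are special families of examples, such as those of Sakuma and Morimoto–Sakuma (see [BD]) and of Johnson [J1].

**Theorem A.** *Let $M$ be a closed orientable Seifert fibered space with Euler number $e$ and underlying base surface $B$, orientable or not. Let $\alpha\ge\alpha_1\ge\dots\ge\alpha_n$ be the multiplicities of the exceptional fibers, with $\alpha=1$ and $n=0$ if there are none. Put $d=\operatorname{lcm}(1,\alpha_1,\dots,\alpha_n)$. Then $M$ has infinitely many Heegaard splittings of genus $h$ if and only if*
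$$b_1(B)\ge1,\qquad \alpha>d,\qquad |e|=\frac1{\alpha d},\qquad h=1+d\Big(1-\chi(B)+\sum_{i=1}^n\big(1-\tfrac1{\alpha_i}\big)\Big).$$
*In that case all but finitely many of them are strongly irreducible and horizontal, and these are in bijection with $\mathbb Z^{b_1(B)}$.*

For orientable $B$ this can be assembled from the results above. The non-orientable case is new. For example, a Seifert space over the Klein bottle with one exceptional fiber and $|e|=1/\alpha$ has infinitely many genus two splittings.

Over an orientable base, a horizontal splitting is the splitting of an open book with periodic monodromy. The second theorem allows any monodromy.

**Theorem B.** *Let $M$ be any closed orientable 3-manifold. Let $H$ be the Heegaard surface formed by two pages of an open book of $M$ with connected binding and fractional Dehn twist coefficient $c$.*

1. *If $|c|>1$, then $H$ is strongly irreducible.*
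2. *If $|c|>2$, the images of $H$ under homeomorphisms of $M$ form infinitely many isotopy classes if and only if $M$ contains a non-separating torus. Along every such torus there is a Dehn twist $\tau$ for which the surfaces $\tau^j(H)$, $j\in\mathbb Z$, are pairwise non-isotopic.*

Surgery with coefficient $1/m$ on the binding changes $c$ by $\mp m$, which gives the following.

**Corollary.** *Suppose the exterior of a genus $g$ fibered knot in a closed 3-manifold contains a non-separating torus. For all but at most five integers $m$, the result of $1/m$ surgery has infinitely many strongly irreducible splittings of genus $2g$.*

Johnson's rigidity theorem for open books [J2] assumes large translation distance, so it does not cover the reducible monodromies needed here. Part 2 of Theorem B fails for $|c|=1$, by Weidmann's theorem on circle bundles. I do not know whether it holds in general for $1<|c|\le2$.

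We use standard facts on Seifert spaces from [Ha]. In particular, essential surfaces can be made vertical or horizontal. We write $N(\cdot)$ for a regular neighborhood.

## 2. Bindings and strands

Let $V\cup_HW$ be a splitting of genus at least two. A *binding* is a curve $K\subset H$ with an annular neighborhood $A$ such that $V$ and $W$ are both $I$-bundles, possibly twisted, with vertical boundary $A$. If a curve $\gamma\subset H$ meets $K$ minimally, we call the arcs of $\gamma\cap A$ its *strands*. We measure how far strands wind around $A$, in the spirit of the twisting arguments of Casson–Gordon (see the appendix of [MS]) and Sedgwick [Se].

Give the base $P$ of the $I$-bundle $V$ a hyperbolic metric with geodesic boundary, and rescale so that $\partial P$ has length one. The universal cover of $V$ is $\tilde P\times[0,1]$. Orient $\tilde P$ so that the product orientation is that of $M$. The boundary lines of $\tilde P$ are cyclically ordered.

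For distinct boundary lines $\ell,m$, the *foot* of $m$ on $\ell\cong\mathbb R$ is the endpoint of their common perpendicular. The order of the feet along $\ell$ agrees with the order of the lines.

Lift a strand $\sigma$ to $\ell\times[0,1]$. The lifted curve continues in $\tilde P\times0$ to a line $m_0\ne\ell$, and in $\tilde P\times1$ to a line $m_1\neq\ell$. Let $x,y$ be the feet of $m_0,m_1$, and put
$$\delta_V(\sigma)=y-x .$$
This is unchanged if both factors of $\tilde P\times[0,1]$ are reversed, so it is well defined for twisted bundles too. Define $\delta_W$ in the same way, using the opposite orientation of $M$.

**Lemma 2.1.** *The number of pairs of strands $\sigma\subset\gamma$, $\sigma'\subset\gamma'$ with $|\delta_V(\sigma)-\delta_V(\sigma')|>1$ is at most $i(\gamma,\gamma')$.*

*Proof.* Suppose $y-x>y'-x'+1$. After an integer translation of the lift of $\sigma'$ we have $x<x'$ and $y>y'$. The corresponding lifts of $\gamma,\gamma'$ to the universal cover of $H$ are therefore linked at infinity. They cross exactly one common lift of $K$, since they go to different lifts on both sides of it. So different pairs of strands give different orbits of linked lifts. ∎

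**Lemma 2.2.** *The boundary of an essential disc in $V$ has at least two strands with $\delta_V\le0$, and at least two with $\delta_V\ge0$. The same holds for $W$ and $\delta_W$.*

*Proof.* The curve meets $K$, because the horizontal boundary of $V$ is incompressible. It lifts to a closed curve that visits lines $\ell_0,\ell_1,\dots,\ell_r=\ell_0$, where $r\geq 2$, crossing them alternately upward and downward. The $i$th strand has $\delta_V=0$ if $\ell_{i-1}=\ell_{i+1}$. Otherwise, up to a global sign, its sign is $(-1)^i$ times the cyclic orientation of $(\ell_{i-1},\ell_i,\ell_{i+1})$.

If the lemma fails, we can number the strands so that strands $1,\dots,r-1$ all have the same nonzero sign. The corresponding triples are nondegenerate and alternate in orientation. Hence $r>2$, and for $1\le i\le r-2$ the pair $\{\ell_i,\ell_{i+1}\}$ separates $\ell_{i-1}$ from $\ell_{i+2}$.

Let $J_i$ be the open cyclic interval between $\ell_i$ and $\ell_{i+1}$ that contains $\ell_{i+2}$. Then $J_{i+1}\subset J_i$, so $\ell_r\in J_1$. But $\ell_0\notin J_1$, a contradiction. ∎

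Call $K$ *$t$-twisted* if, for some choice of metrics and of orientation of $M$, every strand of every curve satisfies $\delta_V-\delta_W>t$.

**Proposition 2.3.**

(a) *If $K$ is 1-twisted, then $H$ is strongly irreducible.*

(b) *If $K$ is 2-twisted, then every binding $K'$ of $H$ satisfies $i(K,K')\le2$. Consequently the isotopy class of $K$ in $H$ has finite orbit under the homeomorphisms of $(M,H)$.*

*Proof.* Let $D\subset V$ and $E\subset W$ be essential discs, and let $K$ be $t$-twisted. By Lemma 2.2, $\partial D$ has two strands with $\delta_V\le0$, and $\partial E$ has two strands with $\delta_V>t$. For $t=1$, Lemma 2.1 gives (a).

For (b), choose $D$ and $E$ vertical in the $I$-bundle structures of $K'$, so that each meets $K'$ twice. By Lemma 2.1 applied to $\partial D$, at most one strand of $K'$ has $\delta_V>1$. By Lemma 2.1 applied to $\partial E$, at most one has $\delta_V\le1$. So $i(K,K')\le2$.

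Thus the curves in the orbit of $K$ pairwise intersect at most twice. Such a set of curves is finite [JMM]. ∎

## 3. Proof of Theorem B

Let the open book have page $F$, monodromy $\varphi$ and binding $K$. We assume $|c|>1$, so $F$ is not a disc.

The lift of $\varphi$ that fixes a boundary line $\ell$ pointwise permutes the other lines. It therefore induces an increasing bijection $\Phi$ of the set of feet on $\ell$, commuting with $x\mapsto x+1$. Up to a sign convention, $c$ is the translation number of $\Phi$ (see [IK, §4]).

Both handlebodies are copies of $F\times[0,1]$. They are glued by the identity on $A$ and on one end, and by $\varphi^{\pm1}$ on the other end. With suitable orientations, and after inverting $\varphi$ if necessary, $\delta_V-\delta_W$ is always a value of $\Phi(x)-x$, where $\Phi$ has translation number $|c|$. If $\Phi(x)\le x+t$ for one foot $x$ and an integer $t$, then iteration gives $|c|\le t$.

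So $K$ is $t$-twisted whenever $|c|>t$, for $t=1,2$. This proves part 1. By Haken's lemma, $M$ is irreducible.

Let $X$ be the exterior of $K$, and let $\theta\in H^1(X;\mathbb Z)$ be the fibration class. Let $F_0$ be the piece of the canonical Nielsen–Thurston decomposition that contains $\partial F$. Let $X_0$ be its mapping torus, and put $M_0=X_0\cup N(K)$.

**Lemma 3.1.** *One of the following holds.*

(i) *$X_0$ is hyperbolic, and $M_0$ contains no essential sphere, disc, annulus or torus.*

(ii) *$M_0$ is Seifert fibered over an orientable hyperbolic orbifold, and $K$ is an exceptional fiber.*

*Proof.* Suppose first that $\varphi|F_0$ is periodic. A regular fiber of $X_0$ meets $\partial F$ in $b\geq1$ points and the meridian in $a$ points, with $|c|=a/b$. So $a>b$, and the fibration extends over $N(K)$ with multiplicity $a\ge2$. The base orbifold has Euler characteristic $\chi(F_0)/b+1/a<0$. This is (ii).

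Otherwise $X_0$ is hyperbolic. We count saddles, as Ito and Kawamuro [IK] do for closed surfaces. If (i) fails, take an essential sphere or disc $\hat S\subset M_0$ if one exists, and otherwise an essential annulus or torus. Choose it to meet $K$ in the least number $m$ of points. Then $m>0$, and $S=\hat S\cap X_0$ is incompressible and boundary-incompressible, with $-\chi(S)\le m$.

By [Th, Theorem 4], we may isotope $S$ so that its only tangencies with the pages are $-\chi(S)$ saddles. We put them at distinct levels. Every level arc with an end on $\partial F$ is essential in $F_0$. Otherwise it would cut off a disc from $S$, bounded by a level arc and a strictly monotone arc of a meridian, which is impossible.

Lift $S$ to $F_0\times\mathbb R$, where its $m$ meridians become lines $p_i\times\mathbb R$. Fix lifts of the points $p_i$ to a boundary line $\ell$ of $\tilde F_0$. At a regular height $s$, the level arc starting at $p_i$ determines a foot $x_i(s)\in\ell$. Increasing $s$ by one applies the monodromy, so
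$$|x_i(s+j)-x_i(s)|/j\longrightarrow|c|\qquad(j\to\infty).$$

The feet change only at saddles. The level curves just before and just after a saddle can be drawn disjointly in $F_0$, with the old and new endpoints at each $p_i$ adjacent. For disjoint essential arcs, the map from endpoints to feet is weakly increasing and commutes with unit translation. Hence $\sum_i|\Delta x_i|\le1$ at each saddle. It follows that $|c|\,m\le-\chi(S)\le m$, a contradiction. ∎

In particular, $\partial M_0$ is incompressible in $M$.

**Lemma 3.2.** *Suppose $M$ contains an incompressible torus.*

(a) *Every incompressible torus can be isotoped off $K$.*

(b) *If a homeomorphism $\eta$ of $M$ preserves the oriented knot $K$ and is isotopic in $M$ to the identity, then a positive power of $\eta$ preserves $\theta$.*

*Proof.* (a) Make the torus meet $\partial M_0$ minimally. In case (i) it can be pushed out of $M_0$. In case (ii) its intersection with $M_0$ can be made a union of regular fibers.

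(b) We may assume $\eta$ is the identity on $\partial X$. In case (i), $X_0$ is a hyperbolic JSJ piece of $X$ and has finite mapping class group. So after passing to a power and isotoping, we may also assume $\eta$ is the identity on $X_0$. In that case $M_0\neq M$, and $M_0$ is hyperbolic by Thurston's theorem.

During an isotopy from the identity to $\eta$, the longitude $\partial F$ sweeps out a singular torus $\Sigma$. Its group is generated by $[K]$ and the track $z$ of a base point. Consider the Bass–Serre tree of the decomposition of $M$ along $\partial M_0$.

- In case (i), $z$ centralizes $\pi_1M_0$. This group fixes just one vertex, so $z$ lies in its center. Thus $z=1$.
- In case (ii), $z$ centralizes $[K]$. The image of $[K]$ in the orbifold group is a nontrivial rotation, so $[K]$ is not peripheral in $M_0$ and fixes just one vertex. Hence $z\in\pi_1M_0$. Its image fixes the center of that rotation, so $z$ is a power of $[K]$.

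In both cases $\Sigma$ has cyclic image in $\pi_1M$. As $M$ is aspherical, $\Sigma$ is null-homologous. The track of $F$ shows that the cycle $\eta(F)-F$ is homologous to $\pm\Sigma$. So every loop in $X$ has the same intersection number with $F$ and with $\eta(F)$. ∎

*Proof of Theorem B, part 2.* Let $T$ be a non-separating torus. It is incompressible because $M$ is irreducible, so we may assume $T\subset X$. Since $\pi_1F$ is free, some primitive class $\lambda\in H_1(T)$ has $\theta(\lambda)\ne0$. The twist $\tau$ along $T$ in the direction $\lambda$ satisfies
$$(\tau^j)^*\theta=\theta+j\,\theta(\lambda)\,u,$$
where $u\neq0$ is the restriction to $X$ of the class in $H^1(M)$ dual to $T$.

Suppose $\tau^j(H)$ is isotopic to $H$ for some $j>0$. Then $\tau^j$ is isotopic to a homeomorphism $\psi$ preserving $H$. By Proposition 2.3(b), after multiplying $j$ and isotoping, $\psi$ preserves $K$ and each of the two oriented pages in $H$. So $\psi^*\theta=\theta$.

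The map $\eta=\psi^{-1}\tau^j$ preserves $K$ and is isotopic to the identity. It fixes $u$ and sends $\theta$ to $\theta+j\theta(\lambda)u$. No positive power of $\eta$ preserves $\theta$, contradicting Lemma 3.2(b).

Conversely, suppose every torus in $M$ separates. If no torus is incompressible, apply [Li]. Otherwise $M$ is Haken, and twists along incompressible tori generate a finite index subgroup of its mapping class group [Joh, Corollary 27.6]. By Lemma 3.2(a), each such twist can be taken along a separating torus in $X$. It then preserves $\theta$. A fiber is determined up to isotopy by its class, so the twist preserves the isotopy class of $H$. Thus $H$ has finite orbit. ∎

## 4. Horizontal splittings

Now let $p:M\to B$ be a closed Seifert space whose base orbifold has Euler characteristic at most zero. Let $K$ be a fiber, $X$ its exterior, and $B^\circ=p(X)$. A splitting $H$ is *horizontal at $K$* if $K\subset H$ and $S=H\cap X$ is transverse to the fibers. The fibers then make $V$ and $W$ into $I$-bundles, so $K$ is a binding.

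In this section $\alpha\ge1$ is the multiplicity of $K$, not necessarily the largest one. The other exceptional multiplicities are $\alpha_1,\dots,\alpha_n$, and $d$ is their least common multiple.

**Lemma 4.1.** *A splitting horizontal at $K$ exists if and only if $\alpha d|e|=1$. In that case $\gcd(\alpha,d)=1$, every such splitting has the genus $h$ displayed in Theorem A, and $\delta_V-\delta_W$ is the constant $\pm\alpha/d$ for suitable metrics.*

*Proof.* Suppose each of the two curves of $\partial S$ meets a regular fiber $q$ times. Then $S$ meets the $i$th exceptional fiber $2q/\alpha_i$ times. This number is even because $S$ separates, so $d\mid q$.

By the formula for the boundary slope of a horizontal surface [Ha, §2.1], each boundary curve meets the meridian of $K$ in $\alpha q|e|$ points. It is a longitude, so $\alpha q|e|=1$. Since $\alpha de$ is an integer, $q=d$. Also $\alpha de$ is an integer combination of $\alpha$ and $d$, so these are coprime. The genus formula follows from $\chi(H)=2d\,\chi^{\rm orb}(B^\circ)$.

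Conversely, the quotient of $X$ by the fiberwise rotations of order dividing $d$ is a circle bundle $X/\mathbb Z_d\to B^\circ$. The preimage $P$ of a section is a horizontal surface of degree $d$. If $\alpha d|e|=1$, then $\partial P$ is a single longitude. So the frontier of $N(P)$, together with an annulus through $K$, is a horizontal Heegaard surface.

Finally, pull back a hyperbolic metric from the orbifold $B^\circ$. Then $\delta_V$ and $\delta_W$ use the same feet, and differ only in which spanning arcs of $A$ count as vertical. Crossing $A$ along an $I$-fiber of $V$ and returning along one of $W$ translates a boundary curve by a constant. A succession of $d$ such trips is a regular fiber, which is homotopic in $N(K)$ to $K^{\pm\alpha}$. So the constant is $\pm\alpha/d$. ∎

Every splitting horizontal at $K$ arises from a section in this way. Indeed, a fiberwise isotopy makes the core surface of $V$ meet each fiber in equally spaced points.

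Suppose now that $B$ is non-orientable of genus $k$, so $b_1(B)=k-1$. Let $v_1,\dots,v_k$ be standard one-sided generators of the fundamental group of the surface $B^\circ$. Homotopy classes of sections form a torsor over cohomology with orientation-twisted coefficients,
$$H^1(B^\circ;\mathbb Z^w)=\mathbb Z^k/\langle(2,\dots,2)\rangle .$$
The class $(1,\dots,1)$ replaces a section by its antipode. This exchanges $V$ and $W$ and does not change $H$. So the splittings horizontal at $K$ form a family $H_u$, $u\in\mathbb Z^{k-1}$, with coordinates
$$u(v_iv_{i+1})=u(v_i)-u(v_{i+1}).$$
The loop $v_iv_{i+1}$ is simple, two-sided and non-separating. The slope of $H_u$ on the torus over it determines the $i$th coordinate.

**Proposition 4.2.** *Suppose $B$ is non-orientable and $\alpha d|e|=1$.*

(a) *If $\alpha>d$, the $H_u$ are strongly irreducible and pairwise non-isotopic.*

(b) *If $\alpha<d$ and $k\ge2$, they are weakly reducible.*

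(c) *If $\alpha=d$, they form finitely many isotopy classes.*

*Proof.* (a) Strong irreducibility follows from Lemma 4.1 and Proposition 2.3(a).

We use the following theorem from [BD, §4]. Suppose two isotopic strongly irreducible Heegaard surfaces in an irreducible manifold meet an essential torus $T$ essentially, in different slopes. Then the surface can be isotoped to meet $N(T)=T\times I$ in a *toggle*. A toggle is the frontier of a neighborhood of $(\mu\times0)\cup(\mathrm{pt}\times I)\cup(\nu\times1)$, where the curves $\mu,\nu$ meet once.

So it suffices to exclude a toggle along a non-separating vertical torus. A toggle compresses to both sides, so by strong irreducibility the rest of $H$ is incompressible in $M-N(T)$. It has no boundary-parallel annulus, since $H$ cannot be made disjoint from $T$. As $M-N(T)$ is connected, this part of $H$ can be made entirely vertical or entirely horizontal. It is not vertical, since $\mu\ne\nu$.

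Hence it meets every regular fiber in the same number $2q$ of points, and $\mu$ and $\nu$ both meet the fiber $q$ times. So $q$ divides $\mu\cdot\nu=\pm1$. The separating surface $H$ then meets the exceptional fiber $K$ transversely in $2/\alpha$ points. This is impossible, since the number must be even.

(b) Take disjoint arcs $a,b\subset B^\circ$ that cut off disjoint Möbius bands without cone points. Let these bands meet $\partial B^\circ$ in intervals $I_a,I_b$. Write $A=\mathbb R/\mathbb Z\times[0,1]$, with the $I$-fibers of $V$ vertical and those of $W$ straight segments advancing by $\alpha/d$. The lifts of $I_a$ and $I_b$ alternate around $\mathbb R/\mathbb Z$ with period $1/d$.

The holonomy of $S$ around the boundary of a Möbius band is the square of a reflection, hence trivial. So a rectangle of $V$ over $a$ gives an essential disc $D$ that meets $A$ in the two vertical arcs at the ends of one lift $\tilde I_a$.

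Let $\tilde I_b$ be the next lift of $I_b$. Likewise, a rectangle of $W$ over $b$ gives an essential disc $E$ that meets $A$ in two segments, from the ends of $\tilde I_b$ to the ends of $\tilde I_b+\alpha/d$. Since $\alpha\le d-1$, the latter interval precedes $\tilde I_a+1$. So the discs are disjoint in $A$. Elsewhere they lie over disjoint arcs.

(c) Here $\alpha=d=1$, so $M$ is a circle bundle with $e=\pm1$. Let $\gamma$ be a two-sided simple loop through $p(K)$, and trivialize the bundle over an annular neighborhood of $\gamma$. Pushing $p(K)$ once around $\gamma$ lifts to an isotopy of $M$.

A section has degree $\pm1$ around $p(K)$, so this isotopy changes its winding across the annulus by $\pm1$. Its class therefore changes by the Poincaré dual of $\pm\gamma$ in $H^1(B^\circ;\mathbb Z^w)=H^1(B;\mathbb Z^w)\cong H_1(B;\mathbb Z)$. The two-sided simple loops include those of class $2v_i$, and these generate a subgroup of finite index. ∎

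## 5. All other splittings

The dichotomy in Proposition 5.4 is essentially that of [Pe], and the strategy is that of [MS]. Since [Pe] is a preprint, we include a proof, together with the finiteness statement we need.

Let $p:Y\to B$ be a compact Seifert space. A *cap* in $B$ is a disc with at most one cone point, or a boundary collar without cone points. Let $R$ be a disjoint union of caps. A system $\mathbf a$ of disjoint arcs outside $R$, with ends on $\partial R$ and missing the cone points, is *full* if the complement $R'$ of $N(R\cup\mathbf a)$ is also a union of caps.

A neighborhood of the union of $p^{-1}(R)$ and lifts of these arcs is one side of a Heegaard splitting. We call such a splitting *vertical*. Its other side has the same form, using $R'$ and the dual arcs.

An amalgamation of vertical splittings along vertical tori is vertical. To see this, delete the collars of the common boundary and extend the arcs of one piece across them to the other piece.

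**Lemma 5.1.** *There are finitely many vertical splittings of each genus.*

*Proof.* The genus determines the number of arcs, and hence the number of caps. So there are finitely many choices of $(R,R')$ up to isotopy fixing the cone points. We show that $(R,R')$ determines the splitting.

The choice of lifts is irrelevant, as their endpoints can slide. A full system $\mathbf a$ cuts $\Sigma=B-\operatorname{int}(R\cup R')$ into collars of $\partial R'$. So an arc $b$ disjoint from $\mathbf a$, with ends on $\partial R$, cuts off a disc $\Delta$ from one collar. Suppose some $a\in\mathbf a$ occurs exactly once in $\partial\Delta$. Replacing $a$ by $b$ gives a full system with the same splitting, because the lift of $a$ can slide across a lift of $\Delta$.

We claim any two full systems $\mathbf a,\mathbf b$ are related by such replacements. If they cross, follow an arc of $\mathbf b$ from an endpoint to its first crossing, say with $a$. Surger $a$ along this segment to get arcs $a',a''$. The three arcs bound a triangle. After relabeling, the disc $\Delta'$ cut off by $a'$ is the union of the triangle and the disc $\Delta''$ cut off by $a''$. So $a$ occurs exactly once in $\partial\Delta'$ or in $\partial\Delta''$. The corresponding replacement reduces the number of crossings.

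Now suppose the systems are disjoint and $b\in\mathbf b$ is not parallel to an arc of $\mathbf a$. Since $\mathbf b$ is a basis of $H_1(\Sigma,\partial R;\mathbb Z/2)$, some arc of $\mathbf a$ that is not parallel to an arc of $\mathbf b$ occurs exactly once in the boundary of the disc cut off by $b$. Replace it by $b$, and repeat. ∎

We use the following results.

- **(U)** An unstabilized splitting of an irreducible manifold is an amalgamation of strongly irreducible splittings along a closed incompressible surface. The surface is nonempty if the splitting is weakly reducible [ST, SSS].
- **(N)** If $H$ is strongly irreducible, a curve in $H$ bounding an embedded disc transverse to $H$ bounds a disc on one side of $H$ [Sch, no-nesting lemma].
- **(L)** Suppose a strongly irreducible $H$ meets the boundary of a solid torus $U$ in essential non-meridional curves. Then $H\cap U$ consists of boundary-parallel annuli, with at most one tube attached along an arc parallel to an arc of $\partial U-H$ [Sch, Theorem 3.3].
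- **(T)** Every splitting of a twisted $I$-bundle over a closed non-orientable surface is a stabilization, possibly trivial, of the boundary tubed along an $I$-fiber [He, Corollary 1.6].
- **(G)** Suppose a knot cannot be isotoped into $H$, and $\mathcal A$ is a surface in its exterior with non-meridional boundary. Then $H$ can be isotoped to meet the knot's neighborhood in a nonempty set of meridian discs, with no arc of $H\cap\mathcal A$ boundary-parallel in $\mathcal A$. This is Gabai's thin position lemma [Ga, §4]; see [Ri] for Heegaard surfaces.

**Lemma 5.2.** *If $Y$ has nonempty incompressible boundary, every unstabilized splitting of $Y$ is vertical.*

*Proof.* Closed incompressible surfaces in $Y$ are vertical, so by (U) we may assume $H$ is strongly irreducible. Cut $Y$ into fibered solid tori along vertical annuli. By the usual sweepout argument, we may assume $H$ meets these annuli only in essential circles, which we take to be fibers. It does meet them, since $\pi_1H\to\pi_1Y$ is onto.

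By (L), $H$ is then obtained from vertical tori by tubing along lifts of disjoint arcs in $B$. By strong irreducibility, the meridian discs of all the tubes lie in one compression body. Cutting it along them leaves saturated compression bodies bounded by tori, and these are preimages of caps. The other compression body is the preimage of the complementary subsurface, with a 1-handle for each dual arc. So that subsurface also consists of caps. ∎

The next lemma uses the double-saddle observation of [BD, J1].

**Lemma 5.3.** *Let $H$ be a Heegaard surface in a closed manifold, and let $U$ be a solid torus whose core cannot be isotoped into $H$. If $H$ is transverse to $\partial U$, every curve of $H\cap\partial U$ that is essential in $\partial U$ is a meridian.*

*Proof.* Take a Morse function having $H$ as a level, with the critical points of index at most one below $H$ and the rest above. By general position and the gradient flow, every knot in a regular level can be isotoped into $H$.

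Restrict the function to a generic family of concentric tori $T_r\subset U$, with $T_1=\partial U$. A Morse function on a torus with distinct critical values has essential level curves, all of one slope. For small $r$ this slope is the meridian.

The slope can change only at a parameter with no essential regular level curve. At such a parameter two saddles lie in one critical graph, which has four edges. The essential curves just before and just after belong to two resolutions of this graph, and these can be drawn to cross at most once per edge. Each resolution contains at least two essential curves, since level sets are null-homologous. So the old and new slopes meet exactly once.

If the slope ever changed, some $T_r$ would therefore have a longitude as a level curve. Then the core could be isotoped into $H$. ∎

For the next proposition we assume:

> (∗) $M$ is closed and $B$ is non-orientable. If $B=\mathbb{RP}^2$, there are at least two exceptional fibers. $M$ is not the circle bundle over the Klein bottle with $e=0$.

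Then $M$ is aspherical and §4 applies.

**Proposition 5.4.** *Under (∗), an unstabilized splitting $H$ of $M$ is either vertical, or strongly irreducible and horizontal.*

*Proof.* If a fiber is a core of $V$ or $W$, then $H$ splits the exterior of that fiber and is vertical by Lemma 5.2. We use this repeatedly.

**Case 1: $H$ is strongly irreducible.** We first show that some fiber can be isotoped into $H$. Suppose not. Cut the exterior of a regular fiber into fibered solid tori $U_j$ along vertical annuli $\mathcal A$, and apply (G). The arcs of $H\cap\mathcal A$ are spanning arcs, and we make them transverse to the fibers.

Let $\Sigma_0\subset H$ be a neighborhood of these arcs and the meridian discs. Its boundary curves lie on the tori $\partial U_j$ and are transverse to the fibers. By Lemma 5.3 they are meridians. So $\Sigma_0$ caps off to a closed horizontal surface $\Sigma$.

By (N) and strong irreducibility, all curves of $\partial\Sigma_0$ bound discs on the same side of $H$. Thus, for each component of $\Sigma$, the injection of its fundamental group into $\pi_1M$ factors through a free group. This is impossible.

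So we may assume that $H$ contains a fiber $K$. Let $X$ be its exterior. If $H\cap X$ is incompressible in $X$, put $V'=V$. Otherwise, say it compresses into $V$. Cut $V$ along a maximal system of discs missing $K$, and let $V'$ be the component containing $K$. In this case $H$ is a nontrivial strongly irreducible splitting of the complement of $V'$, so that complement has incompressible boundary [CG].

Either way, $S'=\partial V'\cap X$ is incompressible in $X$. There are three possibilities.

- $S'$ is a boundary-parallel annulus. Since $M$ is not a union of two solid tori, $K$ is a core of $V'$.
- $S'$ is a vertical annulus. Then $V'\cap X$ is a saturated solid torus, so the core of $V'$ is a fiber.
- $S'$ is horizontal. Then the complement of $V'$ is a handlebody. So $V'=V$, and $H$ is horizontal.

In the first two cases a fiber is a core of $V$, so $H$ is vertical.

**Case 2: $H$ is weakly reducible.** If the surface given by (U) is vertical, then $H$ is vertical by Lemma 5.2 and amalgamation.

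Otherwise it consists of parallel copies of a connected horizontal surface $\Sigma$. The fibers cannot be coherently oriented, so $\Sigma$ separates $M$ into twisted $I$-bundles $Y_0,Y_1$. Then $H$ is an amalgamation of splittings of $Y_0$ and $Y_1$. By (T),
$$V=(Y_0-N(t_0))\cup N(t_1),\qquad W=(Y_1-N(t_1))\cup N(t_0),$$
where $t_i\subset Y_i$ are disjoint $I$-fibers that we may place anywhere.

Let $\Sigma$ meet a regular fiber in $2q$ points. If $q=1$, place $t_0$ and $t_1$ in neighboring fibers. Some fiber then lies on $H$ and runs once along each tube, so it is a core.

Suppose $q\ge2$. We show that $H$ is stabilized, a contradiction. Loops in $B$ missing the cone points act on the $2q$ points by holonomy. The action is transitive and dihedral, and it preserves the division of the fiber into intervals of $Y_0$ and of $Y_1$. One-sided loops act by reflections.

There are disjoint simple loops $\gamma,\zeta$, with $\gamma$ one-sided and with $\zeta$ two-sided and of nontrivial holonomy. If there is a cone point, let $\zeta$ encircle it. Otherwise $k\ge3$, by (∗) and because $e=0$. By transitivity some consecutive generators $v_i,v_{i+1}$ give different reflections, and we take $\zeta=v_iv_{i+1}$.

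Band a perturbed copy of $\gamma$ to $\zeta$. This gives a one-sided simple loop $\gamma'$ that crosses $\gamma$ exactly once and induces a different reflection on the fiber over the crossing.

Label the $2q$ points of that fiber cyclically, so that $\gamma$ flips the interval $[1,2]$. Say this interval lies in $Y_0$. Let $A_0$ be the component of $Y_0\cap p^{-1}(\gamma)$ containing $[1,2]$. Let $A_1$ be the component of $Y_1\cap p^{-1}(\gamma')$ containing $[2,3]$. Each is an annulus or a Möbius band.

The boundary of $A_0$ meets this fiber in $\{1,2\}$. The boundary of $A_1$ contains $2$. It could contain $1$ only if $\gamma'$ sent $[2,3]$ to $[0,1]$, and the only reflection doing so is that of $\gamma$. So $\partial A_0\cap\partial A_1$ is one point. Place $t_i$ in $A_i$, away from this fiber. Then $A_0-N(t_0)\subset V$ and $A_1-N(t_1)\subset W$ are discs meeting once, so $H$ is stabilized. ∎

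## 6. Proof of Theorem A

If $M$ fibers over $S^2$, it has finitely many splittings of each genus [BD]. The same holds for $\mathbb{RP}^3\#\mathbb{RP}^3$, by Haken's lemma and the case of lens spaces. Every space with non-orientable base excluded by (∗) is one of these. In all these cases the displayed conditions fail, as required.

So assume that (∗) holds, or that $B$ is orientable of genus $g\ge1$. By Lemmas 5.1 and 5.2, only finitely many splittings of each genus have a fiber as a core. These include the vertical splittings and their stabilizations. They also include every stabilization of a horizontal splitting, because a curve on a Heegaard surface becomes a core after one stabilization.

**Non-orientable base.** By Proposition 5.4, all remaining splittings are strongly irreducible and horizontal. There are finitely many fibers up to fiber-preserving isotopy. If $k=1$, each supports at most one horizontal splitting, so there are finitely many in all.

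Let $k\ge2$. By Lemma 4.1 and Proposition 4.2, a fiber supports infinitely many strongly irreducible horizontal splittings exactly when it satisfies $\alpha d|e|=1$ and $\alpha>d$. Such a fiber is the unique one of largest multiplicity. Its splittings have genus $h$ and are in bijection with $\mathbb Z^{k-1}$. Horizontal splittings at any other fiber are then weakly reducible by Proposition 4.2(b).

**Orientable base.** By [MS], the remaining splittings are irreducible and horizontal. Circle bundles have finitely many splittings of each genus [BD, Appendix], so assume $M$ is not one.

By [Se], a horizontal splitting is irreducible exactly when $\alpha>d$ or its genus is less than that of the vertical splittings. If $d\ge2$, its genus is at least $4g-1+n$, which exceeds the minimal vertical genus, as that is at most $2g+n$. If $d=1$, then $\alpha>d$ already. So irreducibility is equivalent to $\alpha>d$.

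Lemma 4.1 gives the conditions on $e$ and $h$. Proposition 2.3(a) gives strong irreducibility, and [J1, Theorem 1] gives the bijection with $\mathbb Z^{2g}$. ∎
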